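\documentclass[11pt,oneside]{amsart}
\usepackage[a4paper, total={6in, 8in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\QCoh}{\mathrm{QCoh}}
\newcommand{\Coh}{\mathrm{Coh}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Qp}{\mathbb{Q}_p}

\title[Sheaves of irrational slope on the FF curve]{Sheaves of irrational slope on the Fargues--Fontaine curve: a short proof}
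\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Du, Jiang and Liu attached to an irrational number $\theta$ quasi-coherent sheaves $\cO(\theta^{\pm})$ on the Fargues--Fontaine curve, and described their morphisms in terms of the continued fraction of $\theta$. We give a short proof of all four parts of their main theorem. The structure of the sheaves and the upper bound on their endomorphisms come from an integer-valued linear function of rank and degree. Large endomorphism algebras come from choosing the transition maps to be eigenvectors. This also determines exactly which $\theta$ admit an infinite-dimensional endomorphism algebra.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fargues and Fontaine \cite{FF} constructed a curve $X_{FF}$ whose vector bundles encode much of $p$-adic Hodge theory. It carries exactly one stable bundle $\cO(\lambda)$ of each rational slope $\lambda$, and the endomorphisms of this bundle form a division algebra over $\Qp$. A sheaf of irrational slope cannot be coherent. Such sheaves have been studied in connection with noncommutative tori \cite{Pol} and on tubular curves \cite{AHK}, \cite{Rapa}. On $X_{FF}$ they were introduced by Du, Jiang and Liu \cite{DJL}, whose construction is as follows.

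Let $\theta=[a_0;a_1,a_2,\dots]$ be irrational, with convergents $\beta_n=p_n/q_n$. For $n\geq 0$ put
$$E_n\coloneqq\cO(\beta_n),\qquad D_n\coloneqq\End(E_n).$$
Let $E_{-1}$ be the skyscraper sheaf of length one at the closed point $\infty$, whose residue field is denoted by $C$.

\begin{definition}
Let $g=\{g_{2i}\colon E_{2i}\to E_{2i+2}\}_{i\geq0}$ and $f=\{f_{2j+1}\colon E_{2j+1}\to E_{2j-1}\}_{j\geq0}$ be sequences of nonzero morphisms. With limits and colimits taken in $\QCoh(X_{FF})$, set
$$\cO(\theta^-,g)\coloneqq\varinjlim_i E_{2i},\qquad \cO(\theta^+,f)\coloneqq\varprojlim_j E_{2j-1}.$$
Set also $c_i\coloneqq\gcd(q_{2i},q_{2i+2},q_{2i+4},\dots)$. Since $c_i\mid c_{i+1}$, there is a limit
$$c(\theta)\coloneqq\lim_{i\to\infty}c_i\in\mathbb{Z}_{>0}\cup\{\infty\}.$$
\end{definition}

Our purpose is to give a short proof of the following result.

\begin{theorem}\label{thm:main}
Let $\theta$ be an irrational number.
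\begin{enumerate}
\item For all $g$ and $f$ there is an exact sequence of $\Qp$-vector spaces
$$0\to\prod_{n=0}^{\infty}D_n^{a_{n+1}}\to\Hom(\cO(\theta^-,g),\cO(\theta^+,f))\xrightarrow{\vartheta}C\to0,$$
where $\vartheta$ takes a morphism to the induced element of $\Hom(E_0,E_{-1})\simeq C$.
\item For all $g$, the sheaf $\cO(\theta^-,g)$ is an indecomposable vector bundle of infinite rank, and $\End(\cO(\theta^-,g))$ is a division algebra over $\Qp$. If $c(\theta)$ is finite, then the dimension of this algebra is finite and divides $c(\theta)^2$. If the $a_n$ are bounded, then $c(\theta)$ is finite.
\item For Lebesgue-almost every $\theta$, we have $\End(\cO(\theta^-,g))=\Qp$ for all $g$.
\item The division algebra $\End(\cO(\theta^-,g))$ is infinite-dimensional for some $g$ if and only if $c(\theta)=\infty$. There are uncountably many such $\theta$.
\end{enumerate}
\end{theorem}

This is \cite[Theorem 1.9]{DJL} with a sharper part (4): there, infinite-dimensional algebras are obtained for a specially constructed infinite set of $\theta$. The map $\vartheta$ is the same as in \cite{DJL}; Remark \ref{rem:fontaine} relates it to Fontaine's map.

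The only earlier proof that we know is the original one. It develops the homological algebra of Farey diagrams, including all semi-convergents \cite[Theorem 4.3, Proposition 4.11, Theorem 4.16]{DJL}. We use instead the additive function
$$w_n(F)\coloneqq(-1)^n\,(q_n\deg F-p_n\rank F)\in\mathbb{Z},$$
which takes the least positive value, $1$, on both $E_{n-1}$ and $E_{n+1}$. The main differences are these.
\begin{itemize}
\item An endomorphism of $\cO(\theta^-,g)$ preserves $E_{2i}$ for large $i$. In \cite[Theorem 5.3]{DJL} this is an inductive diagram chase through the cokernels of the $g_{2i}$. Here it follows by computing $w_{2i+1}$ of one sheaf in two ways (Lemma \ref{lem:invariant}).
\item The examples in \cite[Theorem 5.18]{DJL} use the equivalence between vector bundles and $\varphi$-modules over the period ring $B^+$, explicit matrices over $B^+$, and a continued fraction built with the Chinese remainder theorem. Here each $g_{2i}$ is an eigenvector of a linear operator (Theorem \ref{thm:lower}), and the argument applies to every $\theta$.
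\item Local freeness needs no criterion for projectivity of infinitely generated modules, and part (3) needs no ergodic theory.
\end{itemize}

Three ideas are retained from \cite{DJL}: the alternating lifting in part (1), the dimension count for subalgebras of the $D_{2i}$, and the use of unramified fields in part (4). The exact sequences of Proposition \ref{prop:exact} appear in \cite{DJL} and \cite[Theorem 3.9]{DJL2}, where they are deduced from Pick's theorem. Our proof of them is the familiar argument for sheaves of minimal degree, for which see Yoshioka \cite{Yos1}, \cite{Yos2}. Liu and Ma \cite{LM} have extended the construction of $\cO(\theta^-,g)$ to compact Riemann surfaces of positive genus; see \S\ref{sec:final}.

\subsection*{Outline of the paper}
In \S\ref{sec:prelim} we state the facts about $X_{FF}$ that we assume, and we study $c(\theta)$. In \S\ref{sec:objects} we describe the transition maps. The proof of Theorem \ref{thm:main} is completed in \S\ref{sec:hom}, and \S\ref{sec:final} contains two complements. No result of \cite{DJL} or \cite{DJL2} is assumed.

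\subsection*{Notation and Conventions}
We fix a prime $p$ and a complete algebraically closed nonarchimedean extension $C$ of $\Qp$. We write $X_{FF}$ for the schematic curve attached to $C^\flat$ and $\Qp$. The slope of a coherent sheaf $F$ of positive rank is $\mu(F)=\deg F/\rank F$. A vector bundle $E$ is semistable if $\mu(F)\leq\mu(E)$ for all nonzero coherent $F\subset E$. A vector bundle of infinite rank is a Zariski-locally free sheaf of infinite rank.

\section{The Fargues--Fontaine curve and continued fractions}\label{sec:prelim}

\subsection{Vector bundles on the curve}
The proof of Theorem \ref{thm:main} uses only the following standard properties of $X_{FF}$.

\begin{theorem}[{\cite[\S 6.5, \S 8.2]{FF}}]\label{thm:FF}
Let $\lambda=d/h$ be a rational number in lowest terms, with $h>0$.
\begin{enumerate}
\item $X_{FF}$ is an integral regular Noetherian $\Qp$-scheme of dimension one, covered by spectra of principal ideal domains. Rank and degree are additive integer-valued functions on $\Coh(X_{FF})$, and the degree of a torsion sheaf is its length.
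\item $\cO(\lambda)$ is semistable of degree $d$ and rank $h$. Every semistable bundle of slope $\lambda$ is a direct sum of copies of $\cO(\lambda)$.
\item $\End(\cO(\lambda))$ is a division algebra of dimension $h^2$ over $\Qp$. It contains an unramified extension of $\Qp$ of degree $h$.
\item For rational $\lambda'\geq\lambda$ we have $\Hom(\cO(\lambda),\cO(\lambda'))\neq0$ and $\Ext^1(\cO(\lambda),\cO(\lambda'))=0$.
\end{enumerate}
\end{theorem}

\subsection{Convergents and the invariant $c(\theta)$}
Put $(p_{-1},q_{-1})=(1,0)$, so that $E_n$ has degree $p_n$ and rank $q_n$ for all $n\geq-1$. For $n\geq0$ we have the usual identities \cite[Chapter I]{Khi}
\begin{equation}\label{eq:cf}
(p_{n+1},q_{n+1})=a_{n+1}(p_n,q_n)+(p_{n-1},q_{n-1}),\qquad q_np_{n-1}-p_nq_{n-1}=(-1)^n.
\end{equation}
Moreover $1=q_0\leq q_1<q_2<\cdots$ and $\beta_0<\beta_2<\cdots<\theta<\cdots<\beta_3<\beta_1$.

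\begin{lemma}\label{lem:c}
The invariant $c(\theta)$ has the following properties.
\begin{enumerate}
\item $c(\theta)\leq\liminf_{j} a_{2j}$.
\item $c(\theta)=1$ for almost every $\theta$.
\item $c(\theta)=\infty$ for uncountably many $\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $j>i$, the number $c_i$ divides $q_{2j}-q_{2j-2}=a_{2j}q_{2j-1}$. It is prime to $q_{2j-1}$ because $q_{2j}$ is. Hence $c_i\mid a_{2j}$.

(2) We use a classical estimate (cf.\ \cite[Chapter III]{Khi}). The irrational numbers with given $a_0,\dots,a_k$ are
$$\frac{p_kt+p_{k-1}}{q_kt+q_{k-1}}=\beta_k+\frac{(-1)^k}{q_k(q_kt+q_{k-1})}\qquad(t>1\text{ irrational}),$$
and $a_{k+1}=\lfloor t\rfloor$. Among them, those with $a_{k+1}\geq2$ therefore have relative measure
$$\frac{q_k+q_{k-1}}{2q_k+q_{k-1}}\leq\frac23.$$
By induction on $m$, for fixed $a_0$ and $N$ the set where $a_{2N+2},a_{2N+4},\dots,a_{2N+2m}\geq2$ has measure at most $(2/3)^m$. So almost every $\theta$ has $a_{2j}=1$ for infinitely many $j$, and (1) applies.

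(3) Choose $a_0$ and all $a_{2j+1}$ freely, and put $a_{2j+2}=q_{2j}$ recursively. Then $q_{2j+2}=q_{2j}(q_{2j+1}+1)$ for all $j$, so $c_j=q_{2j}\to\infty$.
\end{proof}

\section{Transition maps and the colimit object}\label{sec:objects}

\subsection{The functions $w_n$}
For $n\geq0$, recall that $w_n(F)=(-1)^n(q_n\deg F-p_n\rank F)$. This function is additive on $\Coh(X_{FF})$, and \eqref{eq:cf} gives
\begin{equation}\label{eq:one}
w_n(E_{n-1})=w_n(E_{n+1})=1.
\end{equation}

\begin{lemma}\label{lem:positive}
A nonzero coherent sheaf $F$ satisfies $w_n(F)\geq1$ in each of the following cases:
\begin{enumerate}
\item $n$ is odd and $F$ is a subsheaf of some $E_{2i}$;
\item $n$ is even and $F$ is a quotient of some $E_{2j-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (1), semistability gives $\mu(F)\leq\beta_{2i}<\beta_n$. In case (2), either $F$ is torsion and $\deg F>0$, or $\mu(F)\geq\beta_{2j-1}>\beta_n$. In all cases the integer $w_n(F)$ is positive.
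\end{proof}

\subsection{Kernels and cokernels}
Every nonzero transition map fits into an exact sequence of the same shape.

\begin{prop}\label{prop:exact}
For all $g$ and $f$ and all $n\geq0$ there are exact sequences
\begin{align}
&0\to E_{n-1}\xrightarrow{g_{n-1}}E_{n+1}\to E_n^{a_{n+1}}\to0&&(n\text{ odd}),\label{eq:odd}\\
&0\to E_n^{a_{n+1}}\to E_{n+1}\xrightarrow{f_{n+1}}E_{n-1}\to0&&(n\text{ even}).\label{eq:even}
\end{align}
\end{prop}

\begin{proof}
We use \eqref{eq:one} and Lemma \ref{lem:positive} throughout.

Let $n$ be odd. We have $w_n(\ker g_{n-1})=1-w_n(\im g_{n-1})\leq0$, so $g_{n-1}$ is injective. Every coherent subsheaf $F/E_{n-1}$ of its cokernel satisfies
$$w_n(F/E_{n-1})=w_n(F)-1\geq0.$$
Hence the cokernel has no torsion, and its nonzero subsheaves have slope at most $\beta_n$.

Let $n$ be even. We have $w_n(\coker f_{n+1})=1-w_n(\im f_{n+1})\leq0$, so $f_{n+1}$ is surjective. For every coherent subsheaf $F$ of its kernel, $E_{n+1}/F$ is nonzero, so
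$$w_n(F)=1-w_n(E_{n+1}/F)\leq0.$$
Hence the nonzero subsheaves of the kernel have slope at most $\beta_n$.

By \eqref{eq:cf}, the cokernel in the first case and the kernel in the second have degree $a_{n+1}p_n$ and rank $a_{n+1}q_n$. Each is therefore a semistable bundle of slope $\beta_n$, and is isomorphic to $E_n^{a_{n+1}}$ by Theorem \ref{thm:FF}(2).
\end{proof}

We may now regard $\cO(\theta^-,g)$ as the union of subsheaves $E_0\subset E_2\subset\cdots$. As $X_{FF}$ is Noetherian, each coherent subsheaf of $\cO(\theta^-,g)$ lies in one of them.

\begin{corollary}\label{cor:free}
The sheaf $\cO(\theta^-,g)$ is locally free of countably infinite rank.
\end{corollary}

\begin{proof}
Let $U\subset X_{FF}$ be an open set which is the spectrum of a principal ideal domain. On $U$ the terms of \eqref{eq:odd} are free and the sequence splits. So $\cO(\theta^-,g)|_U$ is the direct sum of the free sheaves $E_0|_U$ and $E_n^{a_{n+1}}|_U$ for $n=1,3,5,\dots$.
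\end{proof}

\section{Morphisms between sheaves of irrational slope}\label{sec:hom}

\subsection{Morphisms from the colimit to the limit}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
By the universal properties,
$$\Hom(\cO(\theta^-,g),\cO(\theta^+,f))=\varprojlim_{i,j}\Hom(E_{2i},E_{2j-1}).$$
The pairs $(2i,2j-1)=(0,-1),(0,1),(2,1),(2,3),\dots$ form a cofinal chain. So this space is $\varprojlim_n M_n$, where
$$M_n\coloneqq\begin{cases}\Hom(E_n,E_{n-1})&\text{if $n$ is even},\\ \Hom(E_{n-1},E_n)&\text{if $n$ is odd}.\end{cases}$$
Apply $\Hom(-,E_n)$ to \eqref{eq:odd} and $\Hom(E_n,-)$ to \eqref{eq:even}. Since $\Ext^1(E_n,E_n)=0$, for either parity the transition map fits into an exact sequence
$$0\to D_n^{a_{n+1}}\to M_{n+1}\to M_n\to0.$$
Choose $\Qp$-linear splittings. They identify $\varprojlim M_n$ with $M_0\times\prod_{n\geq0}D_n^{a_{n+1}}$, and $\vartheta$ with the first projection. Finally $M_0\simeq C$, because $E_0$ is a line bundle.
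\end{proof}

\begin{remark}\label{rem:fontaine}
The map $\vartheta$ factors through $M_1\simeq H^0(X_{FF},\cO(1/a_1))=(B^+_{\mathrm{cris}})^{\varphi^{a_1}=p}$. Write $\vartheta_{\mathrm{F}}\colon B^+_{\mathrm{cris}}\to C$ for Fontaine's map. The value of a section $x$ in the fibre at $\infty$ is $(\vartheta_{\mathrm{F}}(\varphi^kx))_{0\leq k<a_1}\in C^{a_1}$, and $f_1$ is a nonzero linear form on this fibre. Thus $M_1\to M_0$ is a nontrivial $C$-linear combination of the maps $\vartheta_{\mathrm{F}}\circ\varphi^k$. It is $\vartheta_{\mathrm{F}}$ itself when $f_1$ is the first coordinate.
\end{remark}

\subsection{Upper bounds for endomorphism algebras}
Fix $g$ and write $H\coloneqq\End(\cO(\theta^-,g))$. The next lemma is the main step.

\begin{lemma}\label{lem:invariant}
If $\alpha\in H$ and $\alpha(E_0)\subset E_{2i}$, then $\alpha(E_{2i})\subset E_{2i}$.
\end{lemma}

\begin{proof}
Put $A=E_{2i}\cap\alpha^{-1}(E_{2i})$ and $B=E_{2i}+\alpha(E_{2i})$. Both are coherent subsheaves of $\cO(\theta^-,g)$ containing $E_0$, and $\alpha$ induces an isomorphism
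$$Q\coloneqq E_{2i}/A\xrightarrow{\ \sim\ }B/E_{2i}.$$
Let $w=w_{2i+1}$. By \eqref{eq:one} and Lemma \ref{lem:positive}(1),
$$0\leq w(B)-1=w(Q)=1-w(A)\leq0.$$
So $q_{2i+1}\deg Q=p_{2i+1}\rank Q$, and $q_{2i+1}$ divides $\rank Q$. But $\rank Q<q_{2i}\leq q_{2i+1}$, since $A\supset E_0$. Hence $\rank Q=\deg Q=0$. Therefore $Q=0$ and $B=E_{2i}$.
\end{proof}

\begin{theorem}\label{thm:upper}
The algebra $H$ is a division algebra. It is the increasing union of the subalgebras
$$H_i\coloneqq\{\alpha\in H\mid\alpha(E_{2i})\subset E_{2i}\}.$$
Restriction embeds $H_i$ in $D_{2i}$, and $\dim_{\Qp}H_i$ divides $c_i^2$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:invariant}, $H_i=\{\alpha\mid\alpha(E_0)\subset E_{2i}\}$. So the $H_i$ increase, and they exhaust $H$ because $\alpha(E_0)$ is coherent.

A nonzero $\alpha\in H$ thus restricts, for all large $i$, to a nonzero element of $D_{2i}$, that is, to an automorphism of $E_{2i}$. Hence $\alpha$ is an automorphism, and $H$ is a division algebra.

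In particular, the restriction map $H_i\to D_{2j}$ is injective for every $j\geq i$. So $H_i$ is a finite-dimensional domain, hence a division algebra, and $D_{2j}$ is a vector space over it. Therefore $\dim_{\Qp}H_i$ divides $q_{2j}^2$ for all $j\geq i$. The greatest common divisor of these numbers is $c_i^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2) and (3)]
By Corollary \ref{cor:free}, $\cO(\theta^-,g)$ is a vector bundle of infinite rank. It is indecomposable because the division algebra $H$ has no idempotents other than $0$ and $1$. If $c(\theta)<\infty$, then each $\dim_{\Qp}H_i$ divides $c(\theta)^2$. The chain then stabilizes, so $\dim_{\Qp}H$ divides $c(\theta)^2$. By Lemma \ref{lem:c}, $c(\theta)$ is finite when the $a_n$ are bounded, and $c(\theta)=1$ for almost every $\theta$.
\end{proof}

\subsection{Eigenvectors and large endomorphism algebras}
The following lower bound holds without any hypothesis on the continued fraction.

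\begin{theorem}\label{thm:lower}
For every irrational $\theta$ there is a sequence $g$ such that, for every $i$, the algebra $\End(\cO(\theta^-,g))$ contains an unramified extension of $\Qp$ of degree $c_i$.
\end{theorem}

\begin{proof}
As $c_i\mid q_{2i}$, Theorem \ref{thm:FF}(3) provides an unramified subfield $K_i=\Qp[x_i]\subset D_{2i}$ of degree $c_i$. As $c_i\mid c_{i+1}$, the minimal polynomial $P_i$ of $x_i$ over $\Qp$ splits into linear factors over $K_{i+1}$.

The space $\Hom(E_{2i},E_{2i+2})$ is nonzero by Theorem \ref{thm:FF}(4), and postcomposition makes it a vector space over $K_{i+1}$. Precomposition with $x_i$ is a $K_{i+1}$-linear operator $T$ on this space, and $P_i(T)=0$. So some linear factor $T-y_i$ of $P_i(T)$, with $y_i\in K_{i+1}$, is not injective. Choose $g_{2i}\neq0$ in its kernel:
$$g_{2i}\circ x_i=y_i\circ g_{2i}.$$
Then $g_{2i}\circ R(x_i)=R(y_i)\circ g_{2i}$ for every polynomial $R$ over $\Qp$. In other words, each element of $K_i$ extends along $E_{2i}\subset E_{2i+2}$ to an element of $K_{i+1}$.

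Make such a choice for every $i$. By iteration, each element of $K_i$ extends to an endomorphism of $\cO(\theta^-,g)$. So the image of the embedding $H_i\hookrightarrow D_{2i}$ contains $K_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(4)]
If $c(\theta)=\infty$, the sequence $g$ of Theorem \ref{thm:lower} gives an algebra of dimension at least $c_i$ for all $i$, hence of infinite dimension. The converse is contained in part (2), and the last assertion is Lemma \ref{lem:c}(3).
\end{proof}

\section{Final remarks}\label{sec:final}

\subsection{Projective curves}
Let $Y$ be a smooth projective curve over an algebraically closed field $k$. Suppose we are given stable bundles $E_{2i}$ on $Y$ of degree $p_{2i}$ and rank $q_{2i}$, and nonzero maps $E_{2i}\to E_{2i+2}$. Only semistability was used to show that such maps are injective with torsion-free cokernel, and to prove Lemma \ref{lem:invariant}. Since $\End(E_{2i})=k$, every endomorphism of $\varinjlim E_{2i}$ is a scalar. This recovers the simplicity statements in \cite[Remark 5.6]{DJL} for elliptic curves and in \cite[Theorem 1.1]{LM} for compact Riemann surfaces. It does not address the existence of such sequences, which is also proved in \cite{LM}.

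\subsection{A finer bound on the dimension}
The bound $c(\theta)^2$ need not be attained. For $j\geq i$ the division algebra $H_i$ acts on $\Hom(E_{2j+1},E_{2j+2}/E_{2j})$, which has dimension $a_{2j+2}q_{2j+1}^2$ over $\Qp$ by \eqref{eq:odd}. Since $\dim_{\Qp}H_i$ divides $q_{2j}^2$, it is prime to $q_{2j+1}$. It therefore divides $a_{2j+2}$.

For example, let $m\geq2$ and $\theta=[0;1,m-1,m,m,m,\dots]$, so that $c(\theta)=m$. For every $g$ the dimension of $\End(\cO(\theta^-,g))$ divides $m$. For the sequence of Theorem \ref{thm:lower}, this algebra is exactly the unramified extension of $\Qp$ of degree $m$.

\medskip
\noindent\textbf{Question}: For a given $\theta$, which division algebras occur as $\End(\cO(\theta^-,g))$?

\end{document}
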